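\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,amsthm,mathrsfs,geometry,hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\av}{\langle}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
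\newtheorem{example}{Example}

\title{Large populations with arbitrary interaction\\ are locally branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ Crump--Mode--Jagers families whose members diffuse in $\R^d$, $d\ge0$. Births, deaths and drifts are modulated by an arbitrary bounded function of the current configuration, with no continuity, no prescribed range and no mean-field form. We prove that every limit point of the empirical measure of the family trees is the law of a time-inhomogeneous branching process, whose coefficients are the local averages of the microscopic ones. The branching approximation that Foutel-Rodier and Schertzer put forward for mean-field models is thus a consequence of noise and of the anonymity of individuals. If adding one individual has a bounded total effect on the others, and the Poisson averages of the interaction converge, the limit is a unique non-linear branching process. This covers local competition down to microscopic range, as well as nearest-neighbour and rank-based interactions.
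\end{abstract}

\section{Introduction}

\subsection{Motivation}

The individuals of a branching process reproduce independently. Those of a real population compete for space, exhaust their hosts and react to one another. Foutel-Rodier and Schertzer \cite{FS} proposed a principle that reconciles the two pictures. In a large population with mean-field interaction, the empirical measure of the family trees should converge to the law of a time-inhomogeneous branching process, which they call a \emph{non-linear branching process}. They proved this for Crump--Mode--Jagers (CMJ) processes whose births are thinned by a Lipschitz function of the age distribution, and they expect it to hold much more widely. Related limits are known for Markov branching processes and branching diffusions \cite{Overbeck,DeWitt,FM,CKT,CRT}, and for ancestral lineages in spatial models with non-local competition \cite{CHMT,EKLRT}. As in classical propagation of chaos \cite{Sznitman,Lacker18}, these results rest on one mechanism: the coefficients are continuous functions of an empirical average, and so they become deterministic.

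Many models lack this mechanism. A control measure may be triggered by a threshold, as in the second example of \cite{FS}. The behaviour of a cell may depend on its rank \cite{DT}, and its fertility on a few close neighbours \cite{FH}. The coefficients can then keep fluctuating however large $N$ is. Convergence of the population density is known in several such models \cite{Oelschlager,FH,DT}, but the density does not determine the genealogy. An interaction that is sensitive to microscopic details could conceivably favour the same families again and again, and this would destroy the branching property of the limit.

We show that this cannot happen. Suppose that the interaction sees where the individuals currently are, but not who is where. Then, whatever its form, the family trees are asymptotically those of a branching process. In particular, a law of large numbers for the density and the fluxes always implies one for the trees. To our knowledge this is new even without births and deaths, where it says that $N$ diffusions with any bounded symmetric Markov drift can only have Markov limits on path space.

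\subsection{Spatial CMJ processes with arbitrary interaction}
\label{SS:model}

Fix a horizon $T>0$, a dimension $d\ge0$, and a finite set of marks $J=J_+\sqcup J_-$. The case $d=0$ is that of a population without space. The life of an individual is a point process $\cP$ on $(0,\infty)\times J$ whose atoms have distinct ages. An atom $(a,j)$ is a potential birth at age $a$ if $j\in J_+$, and a potential death if $j\in J_-$.

\begin{assumption}\label{ass:life}
(i) The mean measure $\E[\cP(\diff a\times J)]$ has a bounded density $\tau$.
(ii) The process $\cP$ has a stochastic intensity: there are predictable functionals $\lambda_j(a,\cP)$ such that $\cP((0,a]\times\{j\})-\int_0^a\lambda_j(a',\cP)\diff a'$ is a martingale in the filtration of $\cP$.
\end{assumption}

Part (ii) holds for Cox processes with a random fertility profile, for renewal processes with a density, and for finitely many i.i.d.\ birth ages with a density. No Markov property in the age is required.

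\paragraph{The free tree.}
Let $\cU$ be the set of Ulam--Harris words and let $(\cP_u)_{u\in\cU}$ be i.i.d.\ copies of $\cP$. The ancestor $\varnothing$ has an initial age $A\ge0$ and an initial position $x_0\in\R^d$, independent of these copies. We set $\sigma_\varnothing=-A$. The atoms of $\cP_\varnothing$ before time $0$ have no effect, and we gather the initial data in $\xi=(A,x_0,\cP_\varnothing|_{(0,A]})$. Inductively, the $k$-th atom $(a,j)$ of $\cP_u$ with $\sigma_u+a>0$ is the \emph{event} $uk$ of $u$. Its time is $\sigma_{uk}=\sigma_u+a$ and its mark is $j_{uk}=j$. If it does not exist or falls after $T$, we set $\sigma_{uk}=\infty$ and give it a dummy mark. Each event also serves as the label of a potential individual. We call $F=(\xi,(\sigma_u,j_u)_{u\ne\varnothing})$ the \emph{free tree}, and we let $\abs F$ be the number of $u$ with $\sigma_u<\infty$.

Throughout, $K$ is a constant that may change from line to line and depends only on the fixed parameters of the model. By Assumption~\ref{ass:life}(i) and Gr\"onwall's inequality,
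\begin{equation}\label{eq:moments}
\E\abs F\le K,\qquad \E\big[\#\{u:\sigma_u\in[s,t]\}\big]\le K(t-s)\quad(0<s\le t\le T).
\end{equation}
The events of $u$ with mark $j$ occur with intensity $\lambda_{u,j}(t)=\indic_{\{\sigma_u<t\}}\lambda_j(t-\sigma_u,\cP_u)$, which is a function of the part of $F$ before time $t$. Almost surely, no two events are simultaneous.

\paragraph{Family trees.}
A \emph{tree} is a triple $\cT=(F,\chi,Y)$. The outcome $\chi_u\in\{0,1\}$ tells whether the event $u$ is effective, and is $0$ if $\sigma_u=\infty$. The continuous path $Y_u\colon[0,T]\to\R^d$, started at $0$, gives the displacements of $u$. An individual $u$ is \emph{born} if $u=\varnothing$, or if $j_u\in J_+$ and $\chi_u=1$. It is \emph{alive} at time $t>0$, and we write $I_u(t)=1$, if it is born, $\sigma_u<t$, and none of its events before $t$ is an effective death. Otherwise $I_u(t)=0$. Positions are defined by
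\[
X_\varnothing(t)=x_0+Y_\varnothing(t),\qquad
X_{uk}(t)=X_u(t\wedge\sigma_{uk})+Y_{uk}(t)-Y_{uk}(t\wedge\sigma_{uk}).
\]
Thus a child starts at the position of its parent, and $X_u$ includes the path of the ancestors of $u$. We give the space $\mathscr T$ of trees with $\abs F<\infty$ the product topology, with $\infty$ isolated. It is Polish, and the tree of effective birth times studied in \cite{FS} is a continuous function of $\cT$. Let $\cF_t$ be generated by $\xi$, by the events up to time $t$ with their outcomes, and by the paths up to time $t$.

\paragraph{The interaction.}
The population consists of $N$ trees $\cT_1,\dots,\cT_N$ with i.i.d.\ free trees $F_i$. Individuals are denoted by $v=(i,u)$, and $(\cG_t)$ is the filtration generated by the $N$ trees. The \emph{configuration} at time $t$ is the unlabelled point measure
\[
Z_t=\sum_v I_v(t)\,\delta_{X_v(t)}.
\]
Fix $b\ge0$ and let $\K=[0,1]^J\times[-b,b]^d$, with the supremum norm. An \emph{interaction} is a random field $\Theta^N(t,x)=((C^N_j(t,x))_{j\in J},B^N(t,x))$ with values in $\K$. An event of $v$ with time $t$ and mark $j$ is effective with probability $I_v(t)C^N_j(t,X_v(t))$, and
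\[
\diff Y_v(t)=I_v(t)B^N(t,X_v(t))\diff t+\diff W_v(t),
\]
where the $W_v$ are independent Brownian motions. Natural death corresponds to a mark $j\in J_-$ with $C^N_j=1$. Our only hypothesis on the interaction concerns the information that it uses. Fix $\delta_0>0$.

\begin{assumption}[Anonymity]\label{ass:anon}
For each $N$, $\Theta^N(t,x)$ is a measurable function of $t$, $x$, the configuration $Z_t$, the initial data $(\xi_i)$, the labels, times, marks and outcomes of all events before $t$, and all paths $Y_v$ up to time $(t-\delta_0)_+$.
\end{assumption}

The function is arbitrary, and may be chosen afresh for each $N$. It may use the whole genealogy, and it may know who was where a time $\delta_0$ ago. It only lacks the current matching between individuals and positions. Every function of $(t,x,Z_t)$ is allowed, and so is every function of the age distribution.

To construct the process, first take the $Y_v$ to be independent Brownian motions, and decide the outcomes in chronological order with independent uniform variables. Then add the drift by Girsanov's theorem. Novikov's condition holds given $(F_i)$, since at most $\sum_i\abs{F_i}$ individuals are ever alive. The change of measure therefore preserves the law of $(F_i)$, and the $W_v$ are Brownian motions also conditionally on $(F_i)$. As the density process is continuous, the intensities of the events are unchanged.

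\subsection{Non-linear branching processes}

A \emph{field} is a deterministic measurable map $\theta=(c,\beta)\colon[0,T]\times\R^d\to\K$. Let $\Q^\theta$ be the law of one tree built as above with $\theta$ in place of $\Theta^N$. This is a time-inhomogeneous CMJ process with spatial motion: given their times and places of birth, individuals behave independently. Its mean density is
\[
\rho^\theta_t=\Q^\theta\Big[\sum_u I_u(t)\,\delta_{X_u(t)}\Big].
\]
If $d\ge1$ and $t>0$, this measure is absolutely continuous by Girsanov's theorem, and we identify it with a function in $\mathrm L^1(\R^d)$. Suppose that each density $\rho$ is assigned a function $\Theta[\rho]\colon\R^d\to\K$. Following \cite{FS}, we call $\Q^\theta$ a \emph{non-linear branching process} for $\Theta$ if
\begin{equation}\label{eq:nonlinear}
\theta(t,x)=\Theta[\rho^\theta_t](x)\qquad\text{for $\rho^\theta_t(\diff x)\diff t$-almost every $(t,x)$.}
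\end{equation}

Here is why such laws should be the only possible limits. During a short time $\delta$, each individual moves by about $\sqrt\delta$. Among those who end up in a cube of side $\eps\ll\sqrt\delta$, it is then nearly impossible to tell who is who. During the same time, a bounded interaction can only produce relative entropy of order $\delta N$, which is too little to keep track of a positive fraction of the labels. So the interaction may treat the points of a cube very differently, but every class of individuals defined by their past receives the average treatment.

\subsection{Main results}

Let $\nu^N=\frac1N\sum_{i}\delta_{\cT_i}$ and $\rho^N_t=Z_t/N$. We record the coefficients that the individuals experience in the measure
\[
m^N=\frac1N\sum_v\int_0^T I_v(t)\,\delta_{(t,\,X_v(t),\,\Theta^N(t,X_v(t)))}\,\diff t
\qquad\text{on }[0,T]\times\R^d\times\K.
\]
Spaces of finite measures carry the weak topology.

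\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:life} and~\ref{ass:anon}, the sequence $(\nu^N,m^N)$ is tight. Let $(\nu,m)$ be any limit point in law, and let $\theta(t,x)$ be the conditional mean under $m$ of the $\K$-coordinate given $(t,x)$. Then, almost surely,
\[
\nu=\Q^\theta,
\]
and the $(t,x)$-marginal of $m$ is $\rho^\theta_t(\diff x)\diff t$.
\end{theorem}

The field $\theta$ may be random and may depend on the subsequence, as it must for an arbitrary sequence of interactions. The theorem has three immediate consequences.

First, the distance from $\nu^N$ to the set of all laws $\Q^\theta$ tends to $0$ in probability, \emph{uniformly over all interactions} with given $b$ and $\delta_0$. Each $\Q^\theta$ is attained by taking $\Theta^N=\theta$, so this describes the possible limits exactly.

Second, if the density $\rho^N_t(\diff x)\diff t$ and the flux $\Theta^N(t,x)\rho^N_t(\diff x)\diff t$ have deterministic limits, then $\nu^N\to\Q^\theta$ in probability, where $\theta$ is the ratio of these limits. If the trees are exchangeable, any fixed number of them are then asymptotically independent with law $\Q^\theta$ \cite{Sznitman}.

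Third, take $J=\emptyset$ and consider $\diff X_i=B^N(t,X_i,\rho^N_t)\diff t+\diff W_i$, with uniformly bounded measurable $B^N$. Every limit of the empirical measure of the paths is almost surely the law of a Markov diffusion $\diff X=\beta(t,X)\diff t+\diff W$. The mimicking theorem \cite{Gyongy}, which is used for such limits in \cite{Lacker20}, gives a diffusion with the right time marginals. Theorem~\ref{thm:main} identifies the law of the whole path.

Our second result computes $\theta$ for a large class of interactions. Write $\Pi_\rho$ for a Poisson point process with intensity $\rho$.

\begin{assumption}\label{ass:stable}
The intensities $\lambda_j$ are bounded, $d\ge1$, and $\Theta^N(t,x)=\Theta^N(x,Z_t)$. Moreover:
\begin{enumerate}
\item[(i)] There is $L$ such that, for all $N$, whenever $Z+\delta_y$ has no multiple points,
\[
\sum_{x\in Z}\abs{\Theta^N(x,Z+\delta_y)-\Theta^N(x,Z)}\le L.
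\]
\item[(ii)] For every non-negative $\rho\in\mathrm L^1(\R^d)$, the Poisson average $\Theta^N[\rho](x)=\E[\Theta^N(x,\delta_x+\Pi_{N\rho})]$ converges for $\rho$-almost every $x$ to a limit $\Theta[\rho](x)$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:closure}
Under Assumptions~\ref{ass:life} and~\ref{ass:stable}, there is a unique non-linear branching process $\Q^\theta$ for $\Theta$, and $\nu^N\to\Q^\theta$ in probability.
\end{theorem}

The proofs are completed in Section~\ref{S:proofs}. We do not couple the population with independent trees as in \cite{FS}, because the coefficients need not converge. We pass to the limit in a martingale problem instead, with the coefficients recorded in an occupation measure, as is usual in mean-field limits and in control \cite{Sznitman,Lacker20}. The key step is Proposition~\ref{prop:anon}, which replaces the interaction by its average over small cubes. Entropy bounds have long been used for such replacements in hydrodynamic limits \cite{GPV,KO}, and Rezakhanlou \cite{Rez} obtained propagation of chaos for the exclusion process by colouring the particles. Those arguments treat local functions of the configuration. Ours compares the labels with a uniform permutation, and applies to all functions.

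Convergence of the trees yields the local structure around a typical individual, and in particular its ancestral lineage.

\begin{corollary}\label{cor:lineage}
Suppose that Assumptions~\ref{ass:life} and~\ref{ass:anon} hold and that $\nu^N\to\Q^\theta$ in probability. Let $(\Phi_u)_{u\in\cU}$ be uniformly bounded measurable functions on $\mathscr T$ that are continuous in $(\chi,Y)$. For $t\in(0,T]$, in probability,
\[
\frac1N\sum_{i,u}I_{(i,u)}(t)\,\Phi_u(\cT_i)\longrightarrow\Q^\theta\Big[\sum_uI_u(t)\,\Phi_u\Big].
\]
If $\cP$ is Poisson with rates $(r_j)$, put $g=\sum_{J_+}r_jc_j-\sum_{J_-}r_jc_j$, and let $X$ solve $\diff X=\beta(s,X)\diff s+\diff W$ from $x_0$. Then, for bounded continuous $\phi$, in probability,
\[
\frac1N\sum_vI_v(t)\,\phi\big(X_v|_{[0,t]}\big)\longrightarrow\E\Big[\phi\big(X|_{[0,t]}\big)\exp\int_0^tg(s,X_s)\diff s\Big].
\]
\end{corollary}

Our second corollary removes all continuity from the model of \cite{FS}. There $d=0$, all events are births, and $C^N(t)=C(t,\mu^N_t)$, where $\mu^N_t=\frac1N\sum_vI_v(t)\delta_{t-\sigma_v}$. Let $C_*$ and $C^*$ be the lower and upper semicontinuous envelopes of $C$ in its second variable.

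\begin{corollary}\label{cor:FS}
In this model, let Assumption~\ref{ass:life} hold and let $C$ be any measurable function with values in $[0,1]$. Every limit point of $\nu^N$ is almost surely a law $\Q^c$ whose mean age distribution $\mu_t$ satisfies
\[
C_*(t,\mu_t)\le c(t)\le C^*(t,\mu_t)\qquad\text{for almost every }t.
\]
\end{corollary}

For Lipschitz $C$, the theorem of \cite{FS} does not need Assumption~\ref{ass:life}(ii). For general $C$ this assumption cannot be dropped, and neither can anonymity or the Brownian noise; see Section~\ref{SS:sharp}. We do not treat unbounded rates, interaction in the diffusion coefficient, or the longer time scales on which lineages coalesce.

\subsection{Applications to epidemiology and ecology}

In an epidemic, births are infections and $C$ is the contact rate. Corollary~\ref{cor:FS} applies to the lockdown of \cite[Example~2]{FS}, which is discontinuous. It also applies to measures that are switched on and off each time the prevalence crosses a threshold. However fast the switching, the transmission tree is asymptotically a branching process with an averaged contact rate.

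The following spatial interactions satisfy (i) and (ii) of Assumption~\ref{ass:stable}, as we check in Section~\ref{SS:examples}.

\begin{example}[Local competition]\label{ex:local}
Let $r_N\to0$, let $\kappa_N$ be $N$ times the volume of the open ball $D(0,r_N)$, and suppose that $\kappa_N\to\kappa\in(0,\infty]$. Let $\Psi\colon\R_+\to\K$ be Lipschitz and constant on some $[z_0,\infty)$, and set
\[
\Theta^N(x,Z)=\Psi\Big(\frac{Z(D(x,r_N))-1}{\kappa_N}\Big).
\]
If $\kappa=\infty$, then $\Theta[\rho](x)=\Psi(\rho(x))$. This is the whole range of moderate interaction. If $\kappa<\infty$, an individual has only finitely many neighbours in the limit, and $\Theta[\rho](x)=\E[\Psi(\mathrm{Poi}(\kappa\rho(x))/\kappa)]$. When $\cP$ is Poisson, the density solves $\partial_t\rho=\frac12\Delta\rho-\operatorname{div}(\beta\rho)+g\rho$, where $\beta$ and $g$ are functions of $\rho(t,x)$. Corollary~\ref{cor:lineage} gives the lineages that underlie this local equation.
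\end{example}

\begin{example}[Nearest neighbour]\label{ex:nn}
Let $\Theta^N(x,Z)=\Psi(N^{1/d}\operatorname{dist}(x,Z-\delta_x))$, where $\Psi\colon[0,\infty]\to\K$ is any measurable function. Then $\Theta[\rho](x)$ is the mean of $\Psi$ at the distance from the origin to a homogeneous Poisson process of intensity $\rho(x)$.
\end{example}

\begin{example}[Go or grow]\label{ex:rank}
Let $d=1$, $\alpha>0$, and let $\cP$ be a Poisson process of births. An individual at $x$ reproduces if $Z([x,\infty))\le\alpha N$, and otherwise it drifts to the right at speed $b$. Then $\Theta[\rho]$ follows the same rule, with the condition $\int_x^\infty\rho\le\alpha$. Demircigil and Toma\v sevi\'c \cite{DT} studied this model and conjectured that its lineages converge to an autonomous diffusion. Corollary~\ref{cor:lineage} shows that, on bounded time intervals, they converge to a Feynman--Kac transform of a diffusion, which is Markov in both directions of time. We do not compute its backward generator.
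\end{example}

\subsection{Outline}

Section~\ref{S:limit} characterises $\Q^\theta$ by a martingale problem and proves uniqueness for \eqref{eq:nonlinear}. Section~\ref{S:mixing} contains the main estimate, which holds at finite $N$. Section~\ref{S:identification} transfers it to the limit points. Section~\ref{S:proofs} completes the proofs and treats the examples and counterexamples.

\section{Well-posedness of the limit}
\label{S:limit}

Let $\cN^1_{u,j}(t)$ and $\cN^0_{u,j}(t)$ count the effective and the ineffective events of $u$ with mark $j$ up to time $t$.

\begin{lemma}\label{lem:MP}
Let $\theta=(c,\beta)$ be a field. Then $\Q^\theta$ is the only probability measure on $\mathscr T$ under which $\xi$ has the prescribed law and, in the filtration $(\cF_t)$:
\begin{enumerate}
\item[(a)] $\cN^1_{u,j}$ has intensity $\lambda_{u,j}I_u\,c_j(t,X_u)$ and $\cN^0_{u,j}$ has intensity $\lambda_{u,j}(1-I_u\,c_j(t,X_u))$, and no two of these processes jump together;
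\item[(b)] the processes $Y_u-\int_0^\cdot I_u\,\beta(t,X_u)\diff t$ are independent Brownian motions.
\end{enumerate}
In particular, $\Q^\theta$ is unchanged if $\theta$ is modified on a null set of $\rho^\theta_t(\diff x)\diff t$.
\end{lemma}

\begin{proof}
The law $\Q^\theta$ has these properties by construction. Consider any law that has them, and let $\varsigma_n$ be the time of the $n$-th event, or $T$ if there is none. Since $\varsigma_n=T$ for large $n$, it suffices to determine the law of the tree stopped at $\varsigma_n$.

At most $n$ individuals are alive before $\varsigma_n$. By Girsanov's theorem, we can remove the drift on $[0,\varsigma_n]$ by an equivalent change of measure. Its density is a fixed functional of the stopped tree, and it preserves (a) and the law of $\xi$. We may therefore assume that, up to $\varsigma_n$, the $Y_u$ agree with independent $(\cF_t)$-Brownian motions $W_u$.

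We now use Poisson embedding \cite[Lemma~4]{BM}. On an extension of the filtered space there is a Poisson measure $M$ of unit intensity on $[0,T]\times(\cU\times J\times\{0,1\})\times\R_+$ such that each counting process in (a) counts the atoms of $M$ that carry its index and lie below the graph of its intensity. Brownian motions and a Poisson measure relative to the same filtration are independent of each other and of the initial $\sigma$-field \cite[Theorem~II.6.3]{IW}. So the law of $(\xi,W,M)$ is determined. The intensities at time $t$ are functions of $\xi$, the paths up to $t$ and the events before $t$. The first $n$ events and their outcomes can thus be read off from $(\xi,W,M)$ one after another, and the stopped tree is a fixed measurable function of this triple.
\end{proof}

\begin{proposition}\label{prop:unique}
Suppose that $d\ge1$, that the $\lambda_j$ are bounded, and that $\norm{\rho\,\Theta[\rho]-\rho'\,\Theta[\rho']}_1\le K\norm{\rho-\rho'}_1$ for all densities $\rho,\rho'$. Then there is at most one non-linear branching process for $\Theta$.
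\end{proposition}

\begin{proof}
Let $h_u(t)$ be the history of $u$, that is, its birth time and the times and marks of the atoms of $\cP_u$ before time $t$. Then $\lambda_{u,j}(t)$ is a function $\lambda_j(t,h_u(t))$. Write $h^{s,j}$ for $h$ with the event $(s,j)$ appended, and $o_s$ for the history of an individual just born at time $s$. Let $n_t=\Q^\theta[\sum_uI_u(t)\delta_{(X_u(t),h_u(t))}]$, and let $n_0$ be the law of the initial state of the ancestor. For a bounded function $\psi(x,h)$, let $\psi_s$ be obtained by applying the heat semigroup in $x$ for a time $t-s$. It\^o's formula gives
\[
n_t(\psi)=n_0(\psi_0)+\int_0^tn_s\Big(\beta\cdot\nabla\psi_s+\sum_j\lambda_j\big[\psi_s(x,h^{s,j})-\psi_s(x,h)+c_j\,\partial_j\psi_s\big]\Big)\diff s,
\]
where $\partial_j\psi_s=\psi_s(x,o_s)$ for $j\in J_+$ and $\partial_j\psi_s=-\psi_s(x,h^{s,j})$ for $j\in J_-$. This holds first for $\psi$ smooth in $x$, and then for all bounded measurable $\psi$ by bounded pointwise limits, since $\norm{\nabla\psi_s}_\infty\le K(t-s)^{-1/2}\norm\psi_\infty$.

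Let $\theta$ and $\theta'$ solve \eqref{eq:nonlinear}, with densities $\rho_t,\rho'_t$, and let $e(t)$ be the total variation norm of $n_t-n'_t$. Subtracting the two formulas yields
\[
e(t)\le K\int_0^t(t-s)^{-1/2}\Big(e(s)+\int\abs{\theta-\theta'}(s,x)\,\rho_s(x)\diff x\Big)\diff s.
\]
We have $\rho\abs{\theta-\theta'}\le\abs{\rho\theta-\rho'\theta'}+K\abs{\rho-\rho'}$. The inner integral is thus at most $K\norm{\rho_s-\rho'_s}_1\le Ke(s)$ for almost every $s$. Since $e$ is bounded, the singular Gr\"onwall inequality gives $e=0$. Hence $\theta=\theta'$ almost everywhere for $\rho_t(\diff x)\diff t$, and Lemma~\ref{lem:MP} concludes.
\end{proof}

\section{Mixing of the labels}
\label{S:mixing}

In this section $N$ and the interaction are fixed. Let $0<\delta\le\delta_0\wedge1$, let $t\in(\delta,T]$ and $s=t-\delta$. Partition $\R^d$ into a grid of cubes $Q$ of side $\eps\le\sqrt\delta$, and set
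\[
\eta=\eta(\delta,\eps,N)=\Big(\delta+\frac{\eps}{\sqrt\delta}+\frac1N\Big)^{1/2}.
\]
Let $f(x)$ be one coordinate of $\Theta^N(t,x)$. Let $\bar f(x)$ be the average of $f$ over the atoms of $Z_t$ that lie in the same cube as $x$.

\begin{proposition}\label{prop:anon}
Under Assumptions~\ref{ass:life} and~\ref{ass:anon}, for all $\cG_s$-measurable weights $w_v\in[-1,1]$,
\[
\E\Big|\frac1N\sum_vI_v(t)\,w_v\,(f-\bar f)(X_v(t))\Big|\le K\eta,
\]
where $K$ depends only on $d$, $b$, $T$ and $\norm\tau_\infty$.
\end{proposition}

For $d=0$ we have $f=\bar f$, so let $d\ge1$. Call $v$ \emph{settled} if it is alive at time $s$ and has no event in $[s,t]$. The set $\cS$ of settled individuals is determined by $(F_i)$ and $\cG_s$, and its members are alive at time $t$. Let $R$ be the number of other individuals alive at time $t$. Each of them is born in $[s,t]$ or has an event in $[s,t]$. By \eqref{eq:moments},
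\begin{equation}\label{eq:R}
\E\abs\cS\le KN,\qquad\E[R]\le K\delta N.
\end{equation}

For $v\in\cS$, let $Q_v$ be the cube that contains $X_v(t)$. Let $V$ be the collection made of the free trees $(F_i)$, all outcomes before time $t$, all paths up to time $s$, and the paths $Y_v$ up to time $t$ for $v\notin\cS$. Let $\cA$ be generated by $V$ and $(Q_v)_{v\in\cS}$.

After time $s$, the ancestral path of an unsettled individual only uses displacements of unsettled individuals. The positions of the $R$ unsettled individuals are thus $\cA$-measurable. Since $\delta\le\delta_0$, Assumption~\ref{ass:anon} has the following consequence:
\begin{equation}\label{eq:blind}
\text{given $\cA$, the function $f$ is determined by }Z^\circ=\sum_{v\in\cS}\delta_{X_v(t)}.
\end{equation}

Let $\mathsf U$ be the $\cA$-measurable law under which the points $(X_v(t))_{v\in\cS}$ are independent and uniform in their cubes $Q_v$. We write $H$ for relative entropy.

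\begin{lemma}\label{lem:entropy}
Let $\mathsf L$ be the conditional law of $(X_v(t))_{v\in\cS}$ given $\cA$. Then
\[
\E[H(\mathsf L\mid\mathsf U)]\le KN\big(\delta+\eps/\sqrt\delta\big).
\]
Consequently, let $S$ be a function of $\cA$ and $(X_v(t))_{v\in\cS}$, and let $a>0$ be a constant such that $\mathsf U[e^{zS}]\le e^{a^2z^2\abs\cS}$ for all real $z$. Then $\E\abs S\le KaN\eta$.
\end{lemma}

\begin{proof}
Let $\mathbf P$ be the law of $(V,(X_v(t))_{v\in\cS})$. Let $\mathbf P_1$ be its law when the interaction is replaced on $(s,t]$ by $C_j=1/2$ and $B=0$. The two dynamics give the same law to the free trees and the past up to time $s$. Given these, the likelihood ratio of the outcomes and paths on $(s,t]$ is a Girsanov exponential, multiplied by a factor $2C^N_j$ or $2(1-C^N_j)$ for each event of a living individual. These factors are at most $2$. Relative entropy decreases under measurable maps, so \eqref{eq:moments} gives
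\[
H(\mathbf P\mid\mathbf P_1)\le\frac{db^2}2\,\E\int_s^tZ_r(\R^d)\diff r+(\log2)\,\E\big[\#\{v:\sigma_v\in(s,t]\}\big]\le K\delta N.
\]

Under $\mathbf P_1$, the outcomes on $(s,t]$ are independent of the displacements on $(s,t]$. Given $V$, the points $X_v(t)$, $v\in\cS$, are therefore independent, with Gaussian densities $p_v$ of mean $X_v(s)$ and covariance $\delta\,\mathrm{Id}$. Let $\bar p_v$ be obtained by averaging $p_v$ over each cube, and let $\mathbf P_2$ be obtained from $\mathbf P_1$ by replacing each $p_v$ with $\bar p_v$. For $y$ in a cube $Q$ and $x=X_v(s)$, Jensen's inequality gives, in Euclidean norm,
\[
\log\frac{p_v(y)}{\bar p_v(y)}\le\frac1{\eps^d}\int_Q\frac{\abs{y'-x}^2-\abs{y-x}^2}{2\delta}\diff y'\le\frac{2\sqrt d\,\eps\abs{y-x}+d\eps^2}{2\delta}.
\]
Under the true law,
\[
\E\sum_{v\in\cS}\abs{X_v(t)-X_v(s)}\le\E\sum_vI_v(s)\abs{Y_v(t)-Y_v(s)}\le KN\sqrt\delta.
\]
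As $\eps\le\sqrt\delta$, we obtain
\[
H(\mathbf P\mid\mathbf P_2)=H(\mathbf P\mid\mathbf P_1)+\E\sum_{v\in\cS}\log\frac{p_v}{\bar p_v}(X_v(t))\le KN\big(\delta+\eps/\sqrt\delta\big).
\]
Under $\mathbf P_2$, the conditional law of the settled points given $\cA$ is $\mathsf U$. The chain rule for relative entropy now gives the first claim.

For the second claim, note that $\mathsf U[e^{z\abs S}]\le2e^{a^2z^2\abs\cS}$ for $z>0$. The entropy inequality yields
\[
z\,\E[\abs S\mid\cA]\le H(\mathsf L\mid\mathsf U)+\log2+a^2z^2\abs\cS.
\]
Take expectations, use \eqref{eq:R}, and choose $z=\eta/a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anon}]
Let $M=1\vee b$, so that $\abs f\le M$. Let $f^\circ(x)$ be the average of $f$ over the atoms of $Z^\circ$ in the cube of $x$, and set
\[
S=\sum_{v\in\cS}w_v\,(f-f^\circ)(X_v(t)).
\]
In a cube with $n\ge1$ settled and $r$ unsettled individuals, $\abs{\bar f-f^\circ}\le2Mr/(n+r)$. Each unsettled individual contributes at most $2M$ to the sum in the statement. That sum, without its factor $1/N$, therefore differs from $S$ by at most $4MR$. By \eqref{eq:R}, it remains to show that $\E\abs S\le KN\eta$.

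Work under $\mathsf U$ and condition further on $Z^\circ$. The weights are fixed, and by \eqref{eq:blind} so are $f$ and $f^\circ$. In each cube, the settled individuals are matched with the atoms of $Z^\circ$ by a uniform bijection, and these bijections are independent. Since $f-f^\circ$ sums to zero over the atoms of each cube, $S$ has mean zero.

Reveal the positions of the settled individuals one at a time. The conditional laws that correspond to two possible values of the next position are mapped to each other by exchanging these two atoms. Exchanging the atoms $x,x'$ of $v,v'$ changes $S$ by
\[
\abs{(w_v-w_{v'})(f(x)-f(x'))}\le4M.
\]
Each increment of the Doob martingale of $S$ thus lies, given the past, in an interval of length $4M$. Hoeffding's lemma gives $\mathsf U[e^{zS}]\le e^{2M^2z^2\abs\cS}$, and Lemma~\ref{lem:entropy} applies.
\end{proof}

\section{Identification of the coefficients}
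\label{S:identification}

\subsection{Passing to the limit}

Let $\gamma_i(t)\in\K^{\cU}$ have coordinates $\gamma_{i,u}(t)=I_{(i,u)}(t)\,\Theta^N(t,X_{(i,u)}(t))$, and define
\[
\Gamma^N=\frac1N\sum_{i=1}^N\int_0^T\delta_{(t,\cT_i,\gamma_i(t))}\diff t\qquad\text{on }[0,T]\times\mathscr T\times\K^{\cU}.
\]
The law of $F_i$ is fixed, $\chi$ and $\gamma$ take values in compact sets, and each $Y_v$ is a Brownian motion with a bounded drift. Hence the mean measures of $\nu^N$ and $\Gamma^N$ are tight, and so is $(\nu^N,\Gamma^N)$.

Fix a subsequence along which this pair converges in law. By Skorokhod's theorem we may realise the populations on one probability space, in such a way that $(\nu^N,\Gamma^N)\to(\nu,\Gamma)$ almost surely. The $(t,\cT)$-marginal of $\Gamma$ is $\diff t\otimes\nu$, and we write $\Gamma=\diff t\,\Gamma_t(\diff\cT,\diff\gamma)$. By the law of large numbers, the $F$-marginal of $\nu$ is almost surely the law of the free tree. For a function $\Phi(t,\cT,\gamma)$, put
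\[
\av\Phi^N_t=\frac1N\sum_{i=1}^N\Phi(t,\cT_i,\gamma_i(t)),\qquad\av\Phi_t=\int\Phi(t,\cdot)\,\diff\Gamma_t.
\]
We call a measurable $\Phi$ \emph{admissible} if it is continuous in $(\chi,Y,\gamma)$ for each $(t,F)$, and if $\abs\Phi\le e(t,F)$ for some $e$ with $\E\int_0^Te(t,F)\diff t<\infty$. Examples are $I_u(t)$, $\lambda_{u,j}(t)$, and $\sum_uI_u(t)\phi(t,X_u(t),\gamma_u)$ for bounded continuous $\phi$. Let $\mathbb L=\mathrm L^1(\P\otimes\diff t)$.

\begin{lemma}\label{lem:limit}
If $\Phi$ is admissible, then $\av\Phi^N\to\av\Phi$ weakly in $\mathbb L$, and $\int_0^T\av\Phi^N_t\diff t\to\int_0^T\av\Phi_t\diff t$ in $\mathrm L^1(\P)$. If $\Phi$ does not depend on $\gamma$, the convergence in $\mathbb L$ is strong.
\end{lemma}

\begin{proof}
Suppose first that $\Phi$ is bounded and continuous. Almost surely, the bounded functions $t\mapsto\av\Phi^N_t$ converge to $\av\Phi_t$ when integrated against continuous functions of $t$, and hence against bounded measurable ones. If $\Phi$ does not depend on $\gamma$, they converge pointwise because $\nu^N\to\nu$. The three claims follow by dominated convergence.

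For general $\Phi$, we use the theorem of Scorza-Dragoni \cite[Section~2.5]{DMP}. It states that a function on a product of Polish spaces which is measurable in the first variable and continuous in the second becomes jointly continuous when the first variable is restricted to a suitable compact set, whose complement has arbitrarily small measure. Truncate $\Phi$, apply this theorem with first variable $(t,F)$, and extend by Tietze's theorem. We obtain a bounded continuous $\Phi'$ with $\abs{\Phi-\Phi'}\le e'(t,F)$, where $\E\int_0^Te'(t,F)\diff t$ is as small as we wish. We can take $\Phi'$ independent of $\gamma$ if $\Phi$ is. The law of the free tree is that of each $F_i$ and is the $F$-marginal of $\nu$. So $\E\int_0^Te'\diff t$ bounds the norms in $\mathbb L$ of $\av{\Phi-\Phi'}^N$ and of $\av{\Phi-\Phi'}$.
\end{proof}

By the lemma, $m^N$ converges in probability to the measure $m$ given by
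\[
m(\phi)=\int_0^T\av[\Big]{\sum_uI_u\,\phi(t,X_u,\gamma_u)}_t\diff t.
\]
Its $(t,x)$-marginal is $\rho_t(\diff x)\diff t$, where $\rho_t=\nu[\sum_uI_u(t)\delta_{X_u(t)}]$. Let $\theta=(c,\beta)$ be as in Theorem~\ref{thm:main}. It takes values in $\K$ because $\K$ is convex. Applying the lemma to $(1-I_u)\abs{\gamma_u}$ shows that $\gamma_u=I_u\gamma_u$ almost everywhere for $\Gamma$.

From now on we use nested grids of side $\eps=2^{-n}$. We choose their common origin so that $\E\int_0^T\rho_t(\partial Q)\diff t=0$ for every cube $Q$; almost every origin will do. By squeezing $\indic_Q$ between continuous functions, Lemma~\ref{lem:limit} extends to $\sum_uI_u\Phi_u\indic_Q(X_u)$, for uniformly bounded admissible $\Phi_u$. In particular each $\rho^N_t(Q)$ converges in $\mathbb L$. So does the total mass $\rho^N_t(\R^d)$, and Scheff\'e's argument gives, for each grid,
\begin{equation}\label{eq:scheffe}
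\sum_Q\abs{\rho^N_t(Q)-\rho_t(Q)}\longrightarrow0\qquad\text{in }\mathbb L.
\end{equation}

\subsection{The coefficients do not see the past}

For each rational $r\in[0,T)$, fix a countable family $\mathscr G_r$ of functions on $\mathscr T$ that generates $\cF_r$, contains $1$ and is stable under products. We choose them bounded by $1$ and continuous in $(\chi,Y)$.

\begin{proposition}\label{prop:decouple}
Almost surely, for every $u$ and every $(\cF_t)$-predictable function $\Phi(t,\cT)$ that is integrable for $\diff t\otimes\nu$,
\[
\int_0^T\av[\big]{\Phi\,\big(\gamma_u-I_u\,\theta(t,X_u)\big)}_t\diff t=0.
\]
\end{proposition}

\begin{proof}
We treat one coordinate of $\K$ at a time, and omit it from the notation. Fix $u$, a rational $r$ and $G\in\mathscr G_r$. For each cube, let
\[
a^N_t(Q)=\av{G\,I_u\indic_Q(X_u)}^N_t,\qquad q^N_t(Q)=\av[\Big]{\sum_{u'}I_{u'}\gamma_{u'}\indic_Q(X_{u'})}^N_t,
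\]
and define $a_t(Q)$ and $q_t(Q)$ likewise. By the definition of $\theta$, we have $q_t(Q)=\int_Q\theta(t,\cdot)\diff\rho_t$ for almost every $t$. We use the convention $0/0=0$.

Let $\delta\le\delta_0\wedge1$ and $\eps\le\sqrt\delta$. For $t>r+\delta$, the weights $w_{(i,u')}=G(\cT_i)\indic_{\{u'=u\}}$ are $\cG_{t-\delta}$-measurable. Proposition~\ref{prop:anon} reads
\begin{equation}\label{eq:prelimit}
\E\Big|\av{G\gamma_u}^N_t-\sum_Qq^N_t(Q)\frac{a^N_t(Q)}{\rho^N_t(Q)}\Big|\le K\eta(\delta,\eps,N).
\end{equation}
Let $\pi_t(Q)=a_t(Q)/\rho_t(Q)$, which lies in $[-1,1]$. Since $\abs{q^N_t(Q)}\le K\rho^N_t(Q)$,
\[
\Big|q^N_t(Q)\frac{a^N_t(Q)}{\rho^N_t(Q)}-q^N_t(Q)\pi_t(Q)\Big|\le K\abs{a^N_t(Q)-\pi_t(Q)\rho^N_t(Q)}.
\]
The right-hand side tends to $0$ in $\mathbb L$, by the strong convergence in Lemma~\ref{lem:limit}. Moreover $q^N_t(Q)\pi_t(Q)\to q_t(Q)\pi_t(Q)$ weakly in $\mathbb L$. The term of index $Q$ in \eqref{eq:prelimit} is bounded by $K\rho^N_t(Q)$, so \eqref{eq:scheffe} allows us to sum over $Q$. The expression inside the absolute value in \eqref{eq:prelimit} therefore converges weakly in $\mathbb L$ to
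\[
\av{G\gamma_u}_t-\sum_Qq_t(Q)\pi_t(Q)=\av[\big]{G\big(\gamma_u-I_u\theta^\eps(t,X_u)\big)}_t,
\]
where $\theta^\eps(t,x)=q_t(Q)/\rho_t(Q)$ for $x\in Q$. The norm is weakly lower semicontinuous, so
\[
\E\int_{r+\delta}^T\big|\av[\big]{G\big(\gamma_u-I_u\theta^\eps(t,X_u)\big)}_t\big|\diff t\le K\big(\delta+\eps/\sqrt\delta\big)^{1/2}.
\]

The function $\theta^\eps(t,\cdot)$ is the conditional mean of $\theta(t,\cdot)$ given the cube, under $\rho_t$. By martingale convergence it tends to $\theta(t,\cdot)$ in $\mathrm L^1(\rho_t)$ as $\eps\to0$. Let $\eps\to0$ and then $\delta\to0$. We find that, almost surely, $\av{G(\gamma_u-I_u\theta(t,X_u))}_t=0$ for almost every $t>r$.

There are countably many triples $(u,r,G)$. Hence, almost surely, the statement holds for all functions $\Phi=G(\cT)\indic_{(r,r']}(t)$ with $G\in\mathscr G_r$. These generate the predictable $\sigma$-field on $(0,T]\times\mathscr T$, and a monotone class argument concludes.
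\end{proof}

\section{Completing the proofs}
\label{S:proofs}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that every subsequence has a further subsequence along which $(\nu^N,m^N)$ converges in law, which gives tightness. In the setting of Section~\ref{S:identification}, it remains to check that $\nu$ almost surely satisfies the conditions of Lemma~\ref{lem:MP}. Its $F$-marginal is the law of the free tree. So $\xi$ has the right law and there are no simultaneous events.

Fix $u$, $j$, rationals $r<r'$ and $G\in\mathscr G_r$. Let $\gamma_{u,j}$ be the $j$-th coordinate of $\gamma_u$. For each $i$, the process
\[
M_i(t)=\cN^1_{(i,u),j}(t)-\int_0^t\lambda_{(i,u),j}(s)\,\gamma_{i,u,j}(s)\diff s
\]
is a $(\cG_t)$-martingale with $\E[M_i(T)^2]\le\E\abs F$. These martingales are orthogonal, as they have no common jumps. Thus
\[
\E\Big[\Big(\frac1N\sum_{i=1}^NG(\cT_i)\big(M_i(r')-M_i(r)\big)\Big)^2\Big]\le\frac KN.
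\]
The average on the left equals $\int_0^T\av\Phi^N_t\diff t$ for the admissible function
\[
\Phi=G\,\Big(\frac{\cN^1_{u,j}(r')-\cN^1_{u,j}(r)}T-\indic_{(r,r']}(t)\,\lambda_{u,j}(t)\,\gamma_{u,j}\Big).
\]
By Lemma~\ref{lem:limit}, $\int_0^T\av\Phi_t\diff t=0$ almost surely. The function $G\indic_{(r,r']}\lambda_{u,j}$ is predictable and integrable, so Proposition~\ref{prop:decouple} lets us replace $\gamma_{u,j}$ by $I_uc_j(t,X_u)$. We obtain
\[
\nu\Big[G\,\Big(\cN^1_{u,j}(r')-\cN^1_{u,j}(r)-\int_r^{r'}\lambda_{u,j}I_u\,c_j(t,X_u)\diff t\Big)\Big]=0.
\]
Almost surely this holds for all the countably many choices above, and it extends to real times by right-continuity. Hence $\cN^1_{u,j}$ has the required intensity. The same argument, with $1-\gamma_{u,j}$ in place of $\gamma_{u,j}$, applies to $\cN^0_{u,j}$. This proves (a).

For (b), let $\phi$ be a smooth, compactly supported function of finitely many of the $Y_u$. Let $\gamma^B_u$ be the drift part of $\gamma_u$. For each tree, It\^o's formula shows that
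\[
\phi(Y(t))-\int_0^t\Big(\tfrac12\Delta\phi+\sum_u\gamma^B_u(s)\cdot\nabla_u\phi\Big)(Y(s))\diff s
\]
is a bounded $(\cG_t)$-martingale. The martingales of different trees are orthogonal. We repeat the previous argument. Since $\nabla_u\phi(Y(t))$ is predictable, Proposition~\ref{prop:decouple} replaces $\gamma^B_u$ by $I_u\beta(t,X_u)$. So, almost surely, the same process with this drift is an $(\cF_t)$-martingale under $\nu$, for all $\phi$ in a countable dense family. This martingale problem is equivalent to (b).

By Lemma~\ref{lem:MP}, $\nu=\Q^\theta$, and then $\rho_t=\rho^\theta_t$.
\end{proof}

\subsection{Limit of stable interactions}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Assumption~\ref{ass:stable} implies Assumption~\ref{ass:anon}. All the configurations below almost surely have no multiple points. Fix one coordinate of $\K$, omitted from the notation, and a continuous $\phi\colon\R^d\to[-1,1]$. Let
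\[
\Sigma(Z)=\sum_{x\in Z}\phi(x)\,\Theta^N(x,Z).
\]
By Assumption~\ref{ass:stable}(i), adding or removing a point changes $\Sigma$ by at most $L'=L+(1\vee b)$. Mecke's formula gives $\E[\Sigma(\Pi_{N\rho})]=N\int\phi\,\rho\,\Theta^N[\rho]$. The processes $\Pi_{N\rho}$ and $\Pi_{N\rho'}$ can be coupled so that they differ by $N\norm{\rho-\rho'}_1$ points on average. Taking the supremum over $\phi$, we get
\begin{equation}\label{eq:lip}
\norm{\rho\,\Theta^N[\rho]-\rho'\,\Theta^N[\rho']}_1\le L'\norm{\rho-\rho'}_1.
\end{equation}
This bound passes to $\Theta$. By Proposition~\ref{prop:unique} and Theorem~\ref{thm:main}, it is enough to show that every limit point satisfies \eqref{eq:nonlinear} almost surely. We work in the setting of Section~\ref{S:identification}.

For a summable family of non-negative integers $n=(n_Q)$, let $\bar\Sigma(n)$ be the mean of $\Sigma$ when $n_Q$ independent uniform points are placed in each cube $Q$. This function is $L'$-Lipschitz for the $\ell^1$ norm. Moving one point changes $\Sigma$ by at most $2L'$. By the bounded differences inequality \cite{McD}, $S=\Sigma(Z^\circ)-\bar\Sigma((Z^\circ(Q))_Q)$ satisfies the hypothesis of Lemma~\ref{lem:entropy} with $a=L'$. Replacing $Z^\circ$ by $Z_t$ costs at most $2L'R$. Hence, for $t>\delta$,
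\begin{equation}\label{eq:localeq}
\E\abs[\big]{\Sigma(Z_t)-\bar\Sigma((Z_t(Q))_Q)}\le KN\eta(\delta,\eps,N).
\end{equation}

Let $\rho$ be any density, and let $\rho^\eps$ be obtained by averaging it over each cube. If the $n_Q$ are independent Poisson variables with means $N\rho(Q)$, then $\bar\Sigma(n)$ has mean $N\int\phi\,\rho^\eps\,\Theta^N[\rho^\eps]$. With \eqref{eq:lip}, this gives the deterministic bound
\begin{multline*}
\Big|\frac1N\bar\Sigma((Z_t(Q))_Q)-\int\phi\,\rho\,\Theta^N[\rho]\Big|\\
\le L'\sum_Q\abs{\rho^N_t(Q)-\rho(Q)}+L'\sum_Q\min\Big(2\rho(Q),\sqrt{\rho(Q)/N}\Big)+L'\norm{\rho^\eps-\rho}_1.
\end{multline*}
Apply it with $\rho=\rho_t$, which is a density by Theorem~\ref{thm:main}. As $N\to\infty$, the first sum vanishes in $\mathbb L$ by \eqref{eq:scheffe}, and the second by dominated convergence. Also $\int\phi\,\rho_t\,\Theta^N[\rho_t]\to\int\phi\,\rho_t\,\Theta[\rho_t]$ in $\mathbb L$, by Assumption~\ref{ass:stable}(ii). Together with \eqref{eq:localeq},
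\[
\limsup_{N\to\infty}\E\int_\delta^T\Big|\frac{\Sigma(Z_t)}N-\int\phi\,\rho_t\,\Theta[\rho_t]\Big|\diff t\le K\big(\delta+\eps/\sqrt\delta\big)^{1/2}+L'\,\E\int_0^T\norm{\rho^\eps_t-\rho_t}_1\diff t.
\]
The right-hand side vanishes as $\eps\to0$ and then $\delta\to0$. On the other hand, Lemma~\ref{lem:limit} shows that $\Sigma(Z_t)/N$ converges weakly in $\mathbb L$ to $\int\phi\,\theta(t,\cdot)\,\rho_t$. The two limits agree for a countable separating family of functions $\phi$, which is \eqref{eq:nonlinear}.
\end{proof}

\subsection{Limits of the lineages and of the contact rate}

\begin{proof}[Proof of Corollary~\ref{cor:lineage}]
For fixed $t$, the function $\sum_uI_u(t)\Phi_u$ is admissible, and it depends neither on $\gamma$ nor on the time variable of $\Gamma^N$. Lemma~\ref{lem:limit} gives the first limit along every convergent subsequence, and hence along the whole sequence. For the second, take $\Phi_u=\phi(X_u|_{[0,t]})$ and apply the many-to-one formula to the branching diffusion $\Q^\theta$.
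\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FS}]
The interaction satisfies Assumption~\ref{ass:anon}, so $\nu=\Q^c$ by Theorem~\ref{thm:main}. Apply Lemma~\ref{lem:limit} to $\sum_uI_u(t)\phi(t-\sigma_u)$, for $\phi$ in a countable convergence-determining family. Along a further subsequence, $\mu^N_t\to\mu_t$ almost everywhere for $\P\otimes\diff t$. The total masses converge strongly in $\mathbb L$ and are at least $1$, and $C(t,\mu^N_t)\mu^N_t(\R_+)\to c(t)\mu_t(\R_+)$ weakly in $\mathbb L$. So $c$ is the weak limit of $C(t,\mu^N_t)$. By Fatou's lemma it lies almost everywhere between the lower and upper limits of this sequence, and these lie in $[C_*(t,\mu_t),C^*(t,\mu_t)]$.
\end{proof}

\subsection{The examples}
\label{SS:examples}

In Example~\ref{ex:local}, adding $y$ only affects the points of $D(y,r_N)$ that have fewer than $z_0\kappa_N$ neighbours, and each of them by at most $K/\kappa_N$. Cover this ball by a bounded number of sets of diameter less than $r_N$. A set that contains an affected point contains at most $z_0\kappa_N+1$ points, which gives (i). Under $\Pi_{N\rho}$, the number of neighbours of $x$ is Poisson with mean $N\int_{D(x,r_N)}\rho$. This gives (ii) at the Lebesgue points of $\rho$.

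In Example~\ref{ex:nn}, suppose that adding $y$ affects both $x$ and $x'$. Then $\abs{x-x'}>\max(\abs{x-y},\abs{x'-y})$, so the angle at $y$ exceeds $\pi/3$. The number of affected points is thus bounded in terms of $d$, which gives (i). At a Lebesgue point $x$ of $\rho$, the process $N^{1/d}(\Pi_{N\rho}-x)$ converges in total variation, on every ball, to a homogeneous Poisson process of intensity $\rho(x)$. This gives (ii) when $\rho(x)>0$.

In Example~\ref{ex:rank}, adding a point changes the behaviour of at most one individual. Condition (ii) follows from the law of large numbers, because the set $\{x:\int_x^\infty\rho=\alpha\}$ is $\rho$-null.

\subsection{The hypotheses cannot be dropped}
\label{SS:sharp}

In each of the following models the trees are i.i.d., and the conclusion of Theorem~\ref{thm:main} fails.

\paragraph{Without anonymity.}
Let $d=2$, $J=\emptyset$, and let $x_0$ be a standard Gaussian vector. Give each particle the drift $(\pm1,0)$, according to the sign of the first coordinate of its starting point. Planar particles never meet, so this interaction is a function of $x$ and of the history $(Z_s)_{s\le t}$. The drift of the limit is not a function of time and current position.

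\paragraph{Without noise.}
Let $d=1$, let $x_0$ be uniform on $[0,1]$, and suppose that individuals do not move. Let $\cP$ be a Poisson process of births, and let $C^N(x)$ be the indicator that $\lfloor Nx\rfloor$ is even. In the limit, given $x_0$, the number of children of the ancestor is zero with probability $1/2$, and is otherwise a non-trivial Poisson variable. In any field it would be a Poisson variable.

\paragraph{Without a stochastic intensity.}
Let $d=0$, $A=0$ and $T>2$. Let $\cP$ consist of two births, at ages $U$ and $U+1$, where $U$ is uniform on $(0,1)$. Assumption~\ref{ass:life}(i) holds. Let $C^N(t)$ be the indicator that $\lfloor2Nt\rfloor$ is even. In the limit, the two events of the ancestor have the same outcome, which is a fair coin independent of $U$. Under any $\Q^c$ they would be independent given $U$.

\end{document}
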